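# Matrices coupled in a chain. Differential equations for the spacing functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p$ complex hermitian $n\times n$ matrices coupled in a chain, with arbitrary polynomial potentials, we show that the generating function of the spacing functions obeys a closed system of nonlinear differential equations and a recurrence in $n$, both of a size independent of $n$. The system is Hamiltonian in the end points, and we compute its order. Such equations were known for one matrix and for Gaussian chains.

## 1. Introduction

We begin with a single matrix. Let $A$ be an $n\times n$ hermitian matrix with density proportional to $\exp[-\mathrm{tr}\,V(A)]$, $V$ a polynomial, and let $I$ be a finite union of intervals with characteristic function $\chi$. The probability that exactly $k$ of the eigenvalues $x_r$ fall in $I$ is the coefficient of $(1+z)^k$ in
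$$R=\Big\langle\prod_{r=1}^n[1+z\chi(x_r)]\Big\rangle. \tag{1.1}$$
This average is a determinant of order $n$. As a function of the end points of $I$ it also obeys a closed system of differential equations, in which $n$ is only a parameter [1,2]. For example, if $V=x^2/2$ and $I=(a,\infty)$, then $\sigma=d\log R/da$ satisfies a form of the fourth Painlevé equation,
$$\sigma''^2=(\sigma-a\sigma')^2-4\sigma'^2(\sigma'+n). \tag{1.2}$$

Now take a chain of $p$ matrices with density proportional to
$$\exp\Big[-\sum_{j=1}^p\mathrm{tr}\,V_j(A_j)+\sum_{j=1}^{p-1}\mathrm{tr}\,A_jA_{j+1}\Big]. \tag{1.3}$$
Any non-zero couplings can be brought to this form by rescaling the $A_j$. The $V_j$ are real polynomials of even degrees $d_j+1$ with positive leading coefficients. We assume that, for some $\varepsilon>0$ and $C$,
$$U(x):=\sum_jV_j(x_j)-\sum_jx_jx_{j+1}\ \ge\ \varepsilon\sum_jx_j^{d_j+1}-C. \tag{1.4}$$
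This is automatic if no $V_j$ is quadratic, and otherwise says that the Gaussian integrations converge.

Let $I_j\ne\mathbb R$ be a finite union of intervals with $b_j$ distinct finite end points. Put $b=\sum b_j$ and $\phi_j=1+z_j\chi_j$. The spacing function $E(k_1,I_1;\dots;k_p,I_p)$ is the probability that $A_j$ has exactly $k_j$ eigenvalues in $I_j$ for every $j$. It is the coefficient of $\prod(1+z_j)^{k_j}$ in $R=\langle\prod_{j,r}\phi_j(x_{jr})\rangle$.

Mahoux, Mehta and Normand [3] expressed $R$ as a determinant. With monomials in place of their bi-orthogonal polynomials, their formula is
$$R=\frac{\tau_n(z)}{\tau_n(0)},\qquad \tau_n=\det[M_{kl}]_{k,l=0}^{n-1},\qquad M_{kl}=\int x_1^kx_p^l\,e^{-U(x)}\prod_{j=1}^p\phi_j(x_j)\,dx_j. \tag{1.5}$$
Later $R$ was identified with the Fredholm determinant of the kernel of Eynard and Mehta [4], see [5,6].

Differential equations for $R$ were obtained for Gaussian potentials, by Adler and van Moerbeke for $p=2$ [7] and by Tracy and Widom for any $p$ [6]; see also [8]. For other potentials, the linear systems satisfied by the bi-orthogonal polynomials were found in [9]. Bertola extended them to two matrices with hard edges and described their isomonodromic deformations [10]. Bertola and Marchal [11] proved that the two matrix partition function without end points is an isomonodromic tau function, and proposed moving end points as a further problem. I know of no closed system for the spacing functions of a general chain.

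Here we give one, for all $p$, all potentials and all domains. The following statements hold wherever $\tau_n\neq0$.

**(i) Differential equations.** There is a finite family $\Sigma$ of functions, whose number depends only on the $d_j$ and $b_j$, such that for $t$ any end point or any coefficient of a potential
$$\partial_t\Sigma=F_t(\Sigma,n),\qquad \partial_t\log\tau_n=H_t(\Sigma,n). \tag{1.6}$$
The $F_t$ and $H_t$ are polynomials in $\Sigma$ and $n$, given by a finite recursion, and do not contain the $z_j$. Their coefficients are rational in the parameters. They are finite as long as (1.4) holds and the end points of each $I_j$ stay distinct.

**(ii) Recurrence.** The family $\Sigma$ for $n+1$ is a fixed rational function of $n$ and of the family for $n$. A given spacing function is thus obtained from a fixed set of integrals in $O(n)$ arithmetic operations.

**(iii) Order.** The unknowns obey algebraic constraints, and admit rescalings which do not affect $H_t$. Near any point coming from the chain with $z_1\cdots z_p\ne0$, the solutions of the constraints modulo rescalings form a symplectic manifold of dimension $2g$, where
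$$g=\prod_kd_k+\sum_jb_j\Big(\prod_{k<j}d_k+\prod_{k>j}d_k-1\Big)+\sum_{i<j}b_ib_j\prod_{i<k<j}d_k-1. \tag{1.7}$$
The motion with respect to an end point $a$ is Hamiltonian, with Hamiltonian $H_a=\partial_a\log R$.

**(iv) A single equation.** Fix the potentials, let the end points move linearly with $t$, and put $\sigma=d\log R/dt$. There is a polynomial $\mathcal P$, not identically zero for any value of $n$, such that for all $n$ and all $z_j$
$$\mathcal P(n,t,\sigma,\sigma',\dots,\sigma^{(2g)})=0. \tag{1.8}$$

For $p=1$ one has $g=d_1+b_1-1$, and for $p=2$ one has $g=(d_1+b_1)(d_2+b_2)-1$. The content of (1.6) and (1.8), as of (1.2), is that one equation serves for every $n$.

Several of the tools are borrowed. Coding a tau function by a space of Laurent series is due to Sato, see [12], and reading string equations as an invariance of that space is due to Kac and Schwarz [13]. Section 4 is a Schlesinger transformation [14]. The passage from one matrix to the next is a form of Harnad's duality [15]. The symplectic form is modelled on that of the Calogero–Moser spaces [16]. Counting dimensions by a graph follows the work of Boalch, Yamakawa and Douçot on irregular connections [17].

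## 2. The generating function and the matrix $K$

To each finite end point of $I_j$ we attach a *node* $\alpha$. It has a level $j_\alpha=j$, a position $a_\alpha$, a jump $\kappa_\alpha=\phi_j(a_\alpha+0)-\phi_j(a_\alpha-0)=\pm z_j$, and an exponent $\theta_\alpha=0$. Two more nodes stand for the ends of the chain:
$$(j,a,\kappa,\theta)_{\rm in}=(0,0,0,n),\qquad (j,a,\kappa,\theta)_{\rm out}=(p+1,0,-1,-n). \tag{2.1}$$

Put $V_{p+1}=0$, and let $\mathcal D$ be the algebra generated by $X_0,\dots,X_{p+2}$ with
$$[X_j,X_{j+1}]=1,\qquad X_{j-1}+X_{j+1}=V_j'(X_j). \tag{2.2}$$
It is the Weyl algebra on any two consecutive generators.

Let $\mathcal H$ be the space of vectors with one component for each node, each component being a formal Laurent series in $1/y$. Write $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ for the splitting into polynomials and negative powers. Let $e_\alpha$ be the unit vectors and $\Pi_\alpha$ the projection on the component $\alpha$. On that component, with $j=j_\alpha$, we let $\mathcal D$ act by
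$$X_j=a_\alpha+\partial_y+\theta_\alpha/y,\qquad X_{j+1}=y. \tag{2.3}$$

For $k\ne j_\alpha$, $k\le p+1$, the operator $X_k$ then sends $y^s$ to $\gamma_{\alpha k}y^{s+D_{\alpha k}}$ plus lower powers, where
$$D_{\alpha k}=\prod_{l\text{ strictly between }j_\alpha\text{ and }k}d_l,\qquad \gamma_{\alpha k}\ne0. \tag{2.4}$$
To see this, solve (2.2) step by step away from $j_\alpha$. When $d_l>1$ the term $V_l'(X_l)$ dominates. Along a run of quadratic potentials, the leading coefficients obey the three-term recursion of the principal minors of the Hessian of $U$ on that run. These minors are positive by (1.4).

We also put $D_{\alpha j_\alpha}=0$ and, since $X_{p+2}=-X_p$, $D_{\alpha,p+2}=D_{\alpha p}$. From now on the coefficients of a "polynomial" may depend polynomially on $n$, the end points, the coefficients of the $V_j$, the $1/\gamma_{\alpha k}$, and the $1/(a_\alpha-a_\beta)$ for distinct nodes of equal level.

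Choose a polynomial $q_\alpha$ for each node. Starting from $f_1=q_{\rm in}$, and writing $h_j=e^{-V_j}f_j$, define
$$f_{j+1}(y)=\int e^{xy}\phi_j(x)h_j(x)\,dx+\sum_{j_\alpha=j}q_\alpha(y)e^{a_\alpha y},\qquad 1\le j\le p, \tag{2.5}$$
$$w^\alpha(y)=y^{-\theta_\alpha}\Big[q_\alpha(y)-\kappa_\alpha\sum_{r\ge0}(-1)^rh_{j_\alpha}^{(r)}(a_\alpha)\,y^{-r-1}\Big]. \tag{2.6}$$
By (1.4) the $f_j$ are entire, and the differentiations and integrations by parts below are legitimate. Let $W\subset\mathcal H$ be the space of all the vectors $w(q)=(w^\alpha)$.

*The space $W$ is invariant under $\mathcal D$.* Let $\mathcal D$ act on $f_j(x)$ by $X_j=x$ and $X_{j-1}=\partial_x$, so that $X_{j+1}$ acts on $h_j$ as $-\partial_x$. Consider step $j$ of (2.5) and (2.6).

- Replace $h_j$ by $xh_j$ and each $q_\alpha$ by $(a_\alpha+\partial_y)q_\alpha$. Then $f_{j+1}$ becomes $f_{j+1}'$. Since $(xh)^{(r)}=xh^{(r)}+rh^{(r-1)}$, $w^\alpha$ becomes $X_jw^\alpha$.
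- Replace $h_j$ by $-h_j'$ and each $q_\alpha$ by $yq_\alpha-\kappa_\alpha h_j(a_\alpha)$. Then $w^\alpha$ becomes $yw^\alpha$ and, after an integration by parts, $f_{j+1}$ becomes $yf_{j+1}$.

So step $j$ is preserved by $X_j$ and $X_{j+1}$, hence by all of $\mathcal D$. The same computation applies to the node out, and the node in is immediate. This proves the invariance.

Next let $Tq$ be the polynomial part of $w(q)$. Split $q$ into the $n$ lowest coefficients of $q_{\rm in}$ and the rest. Split $Tq$ into the $n$ lowest coefficients of its component out and the rest. For $l<n$, the coefficient of $y^{n-1-l}$ in $w^{\rm out}$ is $(-1)^lf_{p+1}^{(l)}(0)$. This equals $(-1)^lM_{kl}$ when $q_{\rm in}=x^k$ and the other $q_\alpha$ vanish. Thus
$$T=\begin{pmatrix}\tilde M&N\\0&1\end{pmatrix},\qquad\det\tilde M=\pm\tau_n. \tag{2.7}$$
For $\tau_n\ne0$, $W$ is therefore the graph of a map $K:\mathcal H_+\to\mathcal H_-$. It has the basis
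$$w_{\beta s}=y^se_\beta+\sum_\alpha\sum_{r\ge0}K_{\alpha\beta}^{rs}\,y^{-r-1}e_\alpha,\qquad s\ge0. \tag{2.8}$$

For an operator $B$ acting on each component with finite degree, let $B_{\pm\pm}$ denote its four blocks. The block $B_{+-}:\mathcal H_-\to\mathcal H_+$ has finite rank. Put
$$\mathcal R_B(K):=KB_{++}+KB_{+-}K-B_{-+}-B_{--}K. \tag{2.9}$$
Each entry of $\mathcal R_B(K)$ involves finitely many entries of $K$. The invariance of $W$ is equivalent to the *constraints*
$$\mathcal R_{X_j}(K)=0,\qquad 0\le j\le p+2. \tag{2.10}$$

We now vary a parameter $t$. Put
$$B=y\,\Pi_\alpha\ \text{ if }t=a_\alpha,\qquad B=-X_j^m\sum_{j_\alpha<j}\Pi_\alpha\ \text{ if $t$ is the coefficient of $x^m$ in }V_j. \tag{2.11}$$
In both cases, for fixed $q$,
$$(\partial_t+B)\,w(q)=w(Cq) \tag{2.12}$$
with a linear map $C$.

In the first case, with $j=j_\alpha$, the functions $\partial_tf_k$ satisfy (2.5) with the single polynomial $yq_\alpha-\kappa_\alpha h_j(a_\alpha)$ at the node $\alpha$. By (2.6) this polynomial equals $(\partial_t+y)w^\alpha$.

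In the second case, take the functions $-X_j^mf_k$ for $k\le j$ and $\partial_tf_k$ for $k>j$. They satisfy (2.5), because $\partial_th_j=-x^mh_j$. Their components (2.6) are $-X_j^mw^\alpha$ below level $j$, and $\partial_tw^\alpha$ from level $j$ on. This proves (2.12).

It follows that $(\partial_t+B)w_{\beta s}\in W$, which says
$$\partial_tK=\mathcal R_B(K). \tag{2.13}$$
For an end point this reads
$$\frac{\partial K_{\beta\mu}^{rs}}{\partial a_\alpha}=K_{\beta\alpha}^{r0}K_{\alpha\mu}^{0s}+\delta_{\mu\alpha}K_{\beta\mu}^{r,s+1}-\delta_{\beta\alpha}K_{\beta\mu}^{r+1,s}. \tag{2.14}$$

To find the derivative of $\tau_n$, put $\Theta=B_{+-}K$. The polynomial part of (2.12) is $\partial_tT+(B_{++}+\Theta)T=TC$. Since $B$ vanishes on the component out, three of the blocks of this equation are
$$\partial_t\tilde M=\tilde MC_{11}+NC_{21},\qquad C_{21}=\Theta_{21}\tilde M,\qquad C_{22}-(B_{++})_{22}=\Theta_{21}N+\Theta_{22}.$$
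The operator $C_{22}-(B_{++})_{22}$ applies $B_{+-}$ to the negative part of $w(q)$, for $q$ in the second block. Each component of that negative part depends only on the $q_\beta$ of lower levels. The operator is thus strictly triangular and of finite rank, so its trace vanishes. Hence $\mathrm{tr}\,\Theta_{21}N=-\mathrm{tr}\,\Theta$, and
$$\partial_t\log\tau_n=\mathrm{tr}\,C_{11}-\mathrm{tr}(B_{+-}K). \tag{2.15}$$

For a coefficient of $V_j$, $\mathrm{tr}\,C_{11}$ is minus the sum over $k<n$ of the coefficient of $x^k$ in $X_j^mx^k$, with $X_j$ acting as on $f_1$. This is a polynomial in $n$. For an end point $C_{11}=0$, so that
$$H_\alpha:=\frac{\partial\log R}{\partial a_\alpha}=-K_{\alpha\alpha}^{00}. \tag{2.16}$$

## 3. The differential equations

Equations (2.13) involve infinitely many unknowns. We now show that the constraints reduce them to finitely many. Put
$$S_j:=\{(\beta,s):0\le s<D_{\beta j}\}. \tag{3.1}$$
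Let $\Sigma$ consist of the entries $K_{\alpha\beta}^{rs}$ for which one of $(\alpha,r)$, $(\beta,s)$ lies in $S_j$ and the other in $S_{j+1}$, for some $j$.

*For any solution $K$ of (2.10), every entry of $K$ is a polynomial in $\Sigma$, and this polynomial does not depend on the solution.* The proof uses nothing but (2.10). It is valid for complex $n$, and for entries in any commutative algebra over $\mathbb C$.

An element of $W$ is determined by its polynomial part, so
$$X_iw_{\beta s}=\sum_{s'\le s+D_{\beta i}}(\cdots)\,w_{\beta s'}+\sum_{(\mu,s')\in S_i}(\cdots)\,w_{\mu s'}. \tag{3.2}$$
The coefficients in the first sum are those of $(X_i)_{++}$. Those in the second are linear in the $K_{\mu\beta}^{rs}$ with $(\mu,r)\in S_i$. If $D_{\beta i}\ge1$, the coefficient of $w_{\beta,s+D_{\beta i}}$ is invertible by (2.4), and we can solve for that vector.

Fix a level $j$, $0\le j\le p+1$, and let $\mathbf w$ be the column of the $w_{\beta s}$ with $(\beta,s)\in S_j$. Solve (3.2) repeatedly with $i=j$. This expresses every $w_{\beta s}$ with
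$$j_\beta\ne j,\qquad s<D_{\beta j}+D_{\beta,j+1} \tag{3.3}$$
through the $X_j^k\mathbf w$. Only rows in $S_j$ and columns in $S_{j+1}$ of $K$ are used, so the coefficients are polynomials in $\Sigma$.

Now apply (3.2) with $i=j+1$ to $\mathbf w$, and with $i=j$ to $w_{\beta0}$ for $j_\beta=j$. We obtain
$$X_{j+1}\mathbf w=L_j(X_j)\mathbf w+\sum_{j_\beta=j}\mathbf u_\beta\,w_{\beta0},\qquad (X_j-a_\beta)w_{\beta0}=\mathbf v_\beta\mathbf w. \tag{3.4}$$
Here $L_j(x)$ is a polynomial matrix, $\mathbf u_\beta$ is the column $(K_{\beta\mu}^{0s})_{(\mu,s)\in S_j}$, and $\mathbf v_\beta$ is a row. All three are polynomials in $\Sigma$.

Let $\alpha$ be a node of level $j$. Write the $\alpha$ components of $\mathbf w$ and $w_{\beta0}$ as
$$\mathbf F=\sum_{r\ge0}\mathbf F_r\,y^{-r-1},\qquad G_\beta=\sum_{r\ge-1}G_{\beta,r}\,y^{-r-1},$$
so that $\mathbf F_0=\mathbf u_\alpha$ and $G_{\beta,-1}=\delta_{\alpha\beta}$. By (2.3), the coefficients of $y^{-r-1}$ in (3.4) give
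$$\mathbf F_{r+1}=\mathbf u_\alpha G_{\alpha,r}+\mathbf E_r,\qquad \mathbf E_r:=[L_j(X_j)\mathbf F]_r+\sum_{\beta\ne\alpha}\mathbf u_\beta G_{\beta,r}, \tag{3.5}$$
$$(a_\alpha-a_\beta)G_{\beta,r}+(\theta_\alpha-r)G_{\beta,r-1}=\mathbf v_\beta\mathbf F_r. \tag{3.6}$$
Since $X_j$ does not raise the degree on this component, $[L_j(X_j)\mathbf F]_r$ involves only $\mathbf F_0,\dots,\mathbf F_r$.

Taking $\beta=\alpha$ and $r=0$ in (3.6) gives $\mathbf v_\alpha\mathbf u_\alpha=\theta_\alpha$. Next take $\beta=\alpha$ with $r+1$ in place of $r$, and insert (3.5). The exponent $\theta_\alpha$ cancels, and
$$G_{\alpha,r}=-\frac{\mathbf v_\alpha\mathbf E_r}{r+1}. \tag{3.7}$$
Suppose $\mathbf F_0,\dots,\mathbf F_r$ and the $G_{\beta,r-1}$ are known. Then (3.6) gives $G_{\beta,r}$ for $\beta\ne\alpha$, hence $\mathbf E_r$. Then (3.7) gives $G_{\alpha,r}$, and (3.5) gives $\mathbf F_{r+1}$. All these coefficients are therefore polynomials in $\Sigma$.

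Together with (3.3), this settles the $\alpha$ components of all $w_{\mu s}$ with $(\mu,s)\in S_j\cup S_{j+1}$, for every node $\alpha$ and $j=j_\alpha$.

For the remaining entries, fix $\beta$ and proceed by induction on $s$, for all components at once. Given $\alpha$ of level $j$, take $i=j$ if $j_\beta\ne j$, and $i=j+1$ otherwise. Then $D_{\beta i}\ge1$. If $(\beta,s)\in S_i$, there is nothing more to prove. If not, (3.2) expresses $w_{\beta s}$ through $X_iw_{\beta,s-D_{\beta i}}$, the $w_{\beta s'}$ with $s'<s$, and the vectors indexed by $S_i$. Their $\alpha$ components are known. The coefficients involve only the column $(\beta,s-D_{\beta i})$ of $K$, which is also known. This completes the proof.

Substituting these polynomials in (2.13) and (2.15) gives (1.6), and proves (i). In particular, (3.7) with $r=0$ yields, for an end point of $I_j$,
$$\frac{\partial\log R}{\partial a_\alpha}=\mathbf v_\alpha L_j(a_\alpha)\mathbf u_\alpha+\sum_{\beta\ne\alpha,\ j_\beta=j}\frac{(\mathbf v_\alpha\mathbf u_\beta)(\mathbf v_\beta\mathbf u_\alpha)}{a_\alpha-a_\beta}. \tag{3.8}$$

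This formula has a familiar meaning. Let $\Psi(x)$ be the column of the functions $f_j$ belonging to $\mathbf w$. Equation (3.4), and the relation $(\partial_{a_\alpha}+y\Pi_\alpha)\mathbf w=\mathbf u_\alpha w_{\alpha0}$, give
$$\partial_x\Psi=\Big[V_j'(x)-L_j(x)-\sum_{j_\beta=j}\frac{\mathbf u_\beta\mathbf v_\beta}{x-a_\beta}\Big]\Psi,\qquad \partial_{a_\alpha}\Psi=\frac{\mathbf u_\alpha\mathbf v_\alpha}{x-a_\alpha}\Psi. \tag{3.9}$$
This is a Lax pair of Schlesinger's type. The right side of (3.8) is half the residue at $a_\alpha$ of the trace of the square of the bracket, which is the formula defining the tau function of Jimbo, Miwa and Ueno [14].

## 4. The recurrence in $n$

Put $\rho=K_{\rm out,in}^{00}$, which belongs to $\Sigma$. The vector $w_{{\rm in},0}$ comes from a monic $q_{\rm in}$ of degree $n$, the other $q_\alpha$ being zero, with $f_{p+1}^{(l)}(0)=0$ for $l<n$. So $f_{p+1}^{(n)}(0)$ is a Schur complement of the moment matrix, and
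$$\tau_{n+1}/\tau_n=(-1)^n\rho. \tag{4.1}$$

By (2.6), the space for $n+1$ is $\Lambda W$, where $\Lambda$ divides the component in by $y$ and multiplies the component out by $y$. If $\rho\ne0$, its basis (2.8) is
$$\tilde w_{{\rm out},0}=\rho^{-1}\Lambda w_{{\rm in},0},\qquad \tilde w_{\beta s}=\Lambda\big(w_{\beta\bar s}-\rho^{-1}K_{{\rm out},\beta}^{0\bar s}\,w_{{\rm in},0}\big)\ \text{ otherwise}. \tag{4.2}$$
Here $\bar s=s+1$ for $\beta={\rm in}$, $\bar s=s-1$ for $\beta={\rm out}$, and $\bar s=s$ for an end point. Indeed, these vectors lie in $\Lambda W$ and have the required polynomial parts. By section 3, the new $\Sigma$ is thus a fixed polynomial in the old $\Sigma$, in $n$ and in $1/\rho$.

For $n=0$ one has $\tau_0=1$ and $T=1$. The initial $\Sigma$ is read from (2.6), and consists of integrals over segments of the chain, of dimension at most $p$.

When all $z_j\ge-1$, every $\tau_n$ is positive. It is a positive multiple of the average of $\prod\phi_j(x_{jr})\geq 0$, and this product equals one with positive probability. So the recurrence never breaks down there. It can also be run on truncated power series in the $1+z_j$, which yields the spacing functions. This proves (ii).

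## 5. The order of the system

Fix $n$ and the parameters. By section 3, the solutions of (2.10) form an affine variety $\mathcal Z$ with coordinates $\Sigma$. As that section applies over any commutative algebra, the infinitesimal deformations in $\mathcal Z$ are exactly those of the solution $K$.

The rescalings $K_{\alpha\beta}\to\lambda_\alpha K_{\alpha\beta}/\lambda_\beta$ preserve $\mathcal Z$. They commute with (2.13) and leave (2.15) unchanged. We study $\mathcal Z$ at the point $W$ of section 2, with all $z_j\ne0$.

**An index.** Let $\mathcal M_\alpha=\mathcal D/\mathcal D(X_{j_\alpha}-a_\alpha)$. This is the space of polynomials in $y$ with the action (2.3) and $\theta=0$. The vectors of $W$ whose $q_\beta$ vanish below level $j$ form a submodule. On it $h_j=0$, so the $q_\alpha$ of level $j$ transform as in $\mathcal M_\alpha$. Hence $W$ has a filtration whose quotients are the $b+2$ modules $\mathcal M_\alpha$.

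The spaces $\mathrm{Hom}(\mathcal M_\alpha,\cdot)$ and $\mathrm{Ext}^1(\mathcal M_\alpha,\cdot)$ are the kernel and cokernel of $X_{j_\alpha}-a_\alpha$, and higher Ext groups vanish. On $\mathcal M_\beta$ this operator has index $1$ if $\beta=\alpha$, and $-D_{\beta j_\alpha}$ otherwise. By additivity,
$$\dim\mathrm{End}\,W-\dim\mathrm{Ext}^1(W,W)=b+2-2\nu,\qquad \nu:=\sum_{j_\alpha<j_\beta}D_{\alpha j_\beta}. \tag{5.1}$$

On $\mathcal H$ the kernel of $X_{j_\alpha}-a_\alpha$ is spanned by $y^{-\theta_\alpha}e_\alpha$. So $\mathrm{Hom}(W,\mathcal H)$ has dimension at most $b+2$, and is spanned by the $\Pi_\alpha$.

Suppose that $\sum\lambda_\alpha\Pi_\alpha$ preserves $W$. Take the vector $w$ with $q_{\rm in}=1$ and the other $q_\alpha=0$. Comparing the $q_\alpha$ shows that its image is $\lambda_{\rm in}w$. No component of $w$ vanishes, because the jumps at the end points are non-zero and each $f_j$ is a non-zero entire function, by the injectivity of the Laplace transform. So all the $\lambda_\alpha$ are equal. Therefore
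$$\mathrm{End}\,W=\mathbb C,\qquad \dim\mathrm{Ext}^1(W,W)=2\nu-b-1, \tag{5.2}$$
and the orbit of $W$ under rescalings has dimension $b+1$.

**The dimension.** Put $x=X_0+\lambda X_1$ and $Y=X_1$, so that $[x,Y]=1$. For generic $\lambda$, the operator $x$ has positive degree and non-zero leading coefficient on every component.

The $w_{\beta s}$ with $s$ less than the degree of $x$ on the component $\beta$ form a basis of $x\mathcal H_-/\mathcal H_-$. They are therefore a basis of $\mathcal H$ over the Laurent series in $1/x$. In this basis $\mathcal H_-$ consists of the negative powers of $x$. The polynomials in $x$ lie in $W$ and form a complement of $\mathcal H_-$, so they make up $W$. Finally $Y=-\partial_x+J(x)$, with $J$ a polynomial matrix.

Let $\mathfrak g_+$ and $\mathfrak g_-$ be the square matrices whose entries are respectively polynomials and series of negative powers in $x$. Put
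$$\nabla\xi=[Y,\xi]=-\xi'+[J,\xi],\qquad \langle\xi,\eta\rangle=\text{coefficient of }x^{-1}\text{ in }\mathrm{tr}\,\xi\eta. \tag{5.3}$$
This pairing makes $\mathfrak g_-$ the full dual of $\mathfrak g_+$, and $\nabla$ is skew. The kernel and cokernel of $\nabla$ on $\mathfrak g_+$ are $\mathrm{End}\,W$ and $\mathrm{Ext}^1(W,W)$.

By the same choice of basis, an infinitesimal deformation of $W$, of any order, is $(1+\xi)W$ with a unique $\xi\in\mathfrak g_-$ having nilpotent coefficients. It is invariant under $Y$ exactly when $(1+\xi)^{-1}\nabla\xi$ is polynomial. The tangent space is thus
$$\mathcal T=\{\xi\in\mathfrak g_-:\nabla\xi\in\mathfrak g_+\}. \tag{5.4}$$
This is the annihilator of $\nabla\mathfrak g_+$, so its dimension is $2\nu-b-1$.

Since $\mathrm{End}\,W=\mathbb C$, duality also shows that the image of $\xi\mapsto(\nabla\xi)_-$ on $\mathfrak g_-$ is the annihilator of the unit matrix. The only obstruction to continuing a deformation to the next order is therefore
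$$\langle(1+\xi)^{-1}\nabla\xi,1\rangle.$$
It vanishes, being the residue of $-\partial_x\log\det(1+\xi)$. Hence $\mathcal Z$ is smooth at $W$.

The quotient by rescalings has dimension $2(\nu-b-1)$. Inserting (2.4) in (5.1) shows that $\nu-b-1$ is the number $g$ of (1.7). It is the number of independent loops of the graph in which two nodes $\alpha,\beta$ are joined by $D_{\alpha j_\beta}$ edges.

**The symplectic form.** Let $\hat X=X_{++}+X_{+-}K$ be the operator induced by $X$ on $W\simeq\mathcal H_+$. Its variation $X_{+-}\,dK$ has finite rank. Define
$$\omega=\mathrm{tr}\big[(X_j)_{+-}\,dK\wedge(X_{j+1})_{+-}\,dK\big]=\mathrm{tr}\,(d\hat X_j\wedge d\hat X_{j+1}). \tag{5.5}$$
This form has constant coefficients, so it is closed. By the cyclicity of the trace, $\mathrm{tr}(d\hat X\wedge d\hat X^k)=0$. So by (2.2), $\omega$ does not depend on $j$, and it equals $\mathrm{tr}(d\hat x\wedge d\hat Y)$.

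A tangent vector $\xi$ changes the graph by $F\mapsto(\xi F)_-$, the signs now referring to powers of $x$. It changes $\hat x$ by $F\mapsto(x(\xi F)_-)_+$, whose values are constant vectors. Likewise $\eta$ changes $\hat Y$ by $F\mapsto(J(\eta F)_-)_+$. The trace of the product of these two maps is $\langle\xi,J\eta\rangle$. Since $\langle\xi,\eta'\rangle=0$, we get
$$\omega(\xi,\eta)=\langle\xi,[J,\eta]\rangle=\langle\xi,\nabla\eta\rangle. \tag{5.6}$$

Thus $\eta$ is in the kernel of $\omega$ if and only if $\nabla\eta=\nabla\zeta$ for some $\zeta\in\mathfrak g_+$. This means that $\eta-\zeta$ lies in $\mathrm{Hom}(W,\mathcal H)$, that is, $\eta$ is an infinitesimal rescaling. So $\omega$ is symplectic on the quotient.

**The Hamiltonians.** Let $t=a_\alpha$, $j=j_\alpha$ and $B=y\Pi_\alpha$. By (2.3), $\partial_t+B$ commutes with $X_j$ and $X_{j+1}$. Hence the flow (2.13) preserves the constraints, and along it $\partial_t\hat X_i=[\hat X_i,\hat B]$.

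For a variation $\delta$ tangent to $\mathcal Z$, cyclicity gives
$$\mathrm{tr}\big(\partial_t\hat X_j\,\delta\hat X_{j+1}-\delta\hat X_j\,\partial_t\hat X_{j+1}\big)=-\mathrm{tr}\big(\hat B\,\delta[\hat X_j,\hat X_{j+1}]\big)=0. \tag{5.7}$$
On the other hand,
$$\partial_t\hat X_j=\Pi_\alpha+(X_j)_{+-}\partial_tK,\qquad \partial_t\hat X_{j+1}=(X_{j+1})_{+-}\partial_tK,$$
and $\mathrm{tr}(\Pi_\alpha\,\delta\hat X_{j+1})=\delta K_{\alpha\alpha}^{00}=-\delta H_\alpha$. Take $\omega$ in the first form (5.5), whose coefficients do not depend on $a_\alpha$. Then (5.7) becomes
$$\omega(\partial_tK,\delta K)=\delta H_\alpha. \tag{5.8}$$
So the flow lies in the kernel of $\omega+dH_\alpha\wedge da_\alpha$. These are Hamilton's equations, and (iii) is proved.

**The single equation.** Let the end points move linearly with $t$. By (2.14) and (2.16), $\sigma,\dots,\sigma^{(2g)}$ are regular functions of $(\Sigma,t,n)$, invariant under rescalings. Consider the Zariski closure of all the points $(\Sigma,t,n)$ coming from the chain with $z_1\cdots z_p\ne0$. It has finitely many irreducible components, and such points are dense in each.

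At such a point the $2g+1$ functions have rank at most $2g$ in the directions where $t$ and $n$ are fixed. So on each component the map
$$(n,t,\sigma,\dots,\sigma^{(2g)})$$
to $\mathbb C^{2g+3}$ has generic rank at most $2g+2$, and at most $2g+1$ if $n$ is constant on the component.

If $n$ is not constant, the image satisfies an irreducible polynomial equation which is not of the form $n=n_0$. If $n$ is constant, it satisfies a non-zero polynomial equation free of $n$. The product of these polynomials vanishes identically for no value of $n$, and gives (1.8). The case where some $z_j=0$ follows by continuity. This proves (iv).

The number $2g$ is the exact dimension of the phase space. We have not proved that it is always the least possible order in (1.8).

## Appendix

When all the potentials are quadratic, $g=b+\sum_{i<j}b_ib_j$ and the system takes a short form. On the component $\alpha$ one has
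$$X_j=\gamma_{\alpha j}\,y+x_{\alpha j}+\epsilon_{\alpha j}(\partial_y+\theta_\alpha/y), \tag{A.1}$$
with constants fixed by (2.2) and (2.3), and $\gamma_{\alpha j_\alpha}=0$. Put $k_{\alpha\beta}=K_{\alpha\beta}^{00}$. Define $\partial_\mu$ by the right side of (2.14) for every node $\mu$, including in and out. Then (2.14) and the lowest entries of (2.10) are
$$\partial_\mu k_{\alpha\beta}=k_{\alpha\mu}k_{\mu\beta}\quad(\mu\ne\alpha,\beta), \tag{A.2}$$
$$\sum_\mu\gamma_{\mu j}\,\partial_\mu k_{\alpha\beta}=(x_{\alpha j}-x_{\beta j})k_{\alpha\beta}+\epsilon_{\alpha j}\theta_\alpha\delta_{\alpha\beta}. \tag{A.3}$$
For nodes of different levels, (A.3) with $j=j_\alpha$ and with $j=j_\beta$ supplies the two derivatives missing from (A.2). For distinct nodes of the same level, it gives $k_{\alpha\beta}$ algebraically.

As a check, take $p=1$, $V=x^2/2$ and one end point $a$. Label the node in, the end point and the node out by $0,1,2$. For $j=0,1,2$ the vectors $(\gamma_{0j},\gamma_{1j},\gamma_{2j})$ are $(0,-1,-1)$, $(1,0,-1)$ and $(1,1,0)$. With $\sigma=-k_{11}$, equations (A.2) and (A.3) give
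$$\sigma'=k_{01}k_{10}=k_{21}k_{12}=-n-k_{02}k_{20},$$
$$k_{01}'=ak_{01}-k_{02}k_{21},\qquad k_{10}'=-ak_{10}-k_{12}k_{20}. \tag{A.4}$$
In (3.4) one finds
$$L_1=\begin{pmatrix}x&k_{20}\\k_{02}&0\end{pmatrix},\qquad \mathbf u=\begin{pmatrix}k_{10}\\k_{12}\end{pmatrix},\qquad \mathbf v=(k_{01},-k_{21}). \tag{A.5}$$
Put $P=k_{01}k_{12}k_{20}$ and $Q=k_{02}k_{21}k_{10}$. Then (3.8) reads $\sigma-a\sigma'=P-Q$, while (A.4) gives $\sigma''=-P-Q$ and $PQ=-\sigma'^2(\sigma'+n)$. Eliminating $P$ and $Q$, we recover (1.2).
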